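\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{\operatorname{Prob}}
\newcommand{\act}{\curvearrowright}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\G}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}

\title{Tight inclusions and the parallelogram law}
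\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short Hilbert space proof of the theorems of Hartman and Kalantar on
uniquely stationary boundaries: the tightness of $C(X)\subset L^\infty(X,\nu)$,
the description of Zimmer amenable intermediate factors of standard covers, and
the maximal injectivity of certain crossed products. An equivariant ucp map from
such a boundary into a von Neumann algebra with a faithful normal stationary
state is forced to be an $L^2$-isometry, and the results follow from the
parallelogram law.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The boundary of a random walk, as introduced by Furstenberg \cite{Fur73}, is a
measurable object. In practice it often lives on a compact space that carries no
other stationary measure. Such a space admits very few equivariant maps, and
Hartman and Kalantar \cite{HK24} gave this rigidity an operator algebraic form.

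\begin{defn*}[\cite{HK24}]
Let a locally compact second countable (lcsc) group $G$ act on unital operator
algebras $\sA\subset\sB$. The inclusion is \emph{$G$-tight} if every
$G$-equivariant unital completely positive (ucp) map $\sA\to\sB$ fixes $\sA$
pointwise.
\end{defn*}

Forerunners of this notion are Furman's alignment property \cite{Furm08} and
Ozawa's rigidity result for the boundary of a free group \cite{Oza07}. This note
reproves the three main results of \cite{HK24}, namely Theorem~3.4, Theorem~4.8
and Corollary~4.17 in the numbering of the arXiv version. The first supplies
tight inclusions.

\begin{thm*}[Theorem \ref{thm:tight}]
Let $\mu$ be an admissible probability measure on a lcsc group $G$. If $(X,\nu)$
is a compact $\mu$-boundary on which $\nu$ is the only $\mu$-stationary
probability measure, then $C(X)\subset L^\infty(X,\nu)$ is $G$-tight.
\end{thm*}

The second is an intermediate factor theorem.

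\begin{thm*}[Theorem \ref{thm:int}]
Let $(\tilde Y,\tilde\eta)\to(Y,\eta)$ be the Furstenberg--Glasner standard
cover of a $(G,\mu)$-space. Assume that either the $\mu$-boundary attached to
this cover, or the Furstenberg-Poisson boundary of $(G,\mu)$, has a uniquely
stationary compact model. If the cover factors as
$(\tilde Y,\tilde\eta)\xrightarrow{p}(Z,\om)\to(Y,\eta)$ with $(Z,\om)$ Zimmer
amenable, or weakly Zimmer amenable, then $p$ is an isomorphism.
\end{thm*}

For a countable discrete group $\G$ the same holds for injective von Neumann
algebras between the two crossed products (Corollary~\ref{cor:nc}). Taking
commutants gives the third result, which extends a theorem of Suzuki
\cite{Suz20}.

\begin{thm*}[Corollary \ref{cor:max}]
Let $\mu\in\pr(\G)$ be generating, and assume that its Furstenberg-Poisson
boundary $(B,\nu)$ has a uniquely stationary compact model. For every probability
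measure preserving action $\G\act(Z,m)$, the algebra
$\G\ltimes L^\infty(B\times Z,\nu\times m)$ is maximal injective in
$\G\ltimes\big(\cB(L^2(B,\nu))\ovt L^\infty(Z,m)\big)$.
\end{thm*}

The proofs in \cite{HK24} proceed in stages. A ucp map is first converted into a
measurable map with values in $\pr(X)$. This map takes values in Dirac measures
by \cite[Corollary~VI.2.10]{Mar91}, and is then identified using the rigidity of
endomorphisms of boundaries. Next, tightness is carried to larger algebras along
faithful equivariant conditional expectations, by a lemma of Hamana \cite{Ham85}.
For the intermediate factor theorem one must also show that the cover is
relatively measure-preserving over the whole Furstenberg-Poisson boundary
(cf.\ \cite[Theorem~9.2]{NS13}). Later, Houdayer \cite{Hou24} combined tightness
with multiplicative domains to prove a noncommutative form of that last fact, and
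Zhou \cite{Zho25} gave other proofs of results on amenable intermediate objects
through the rigidity of Furstenberg entropy under ucp maps.

Here all of these stages are replaced by one estimate. Let $\Phi$ be an
equivariant ucp map from $C(X)$ to any von Neumann algebra with a faithful normal
stationary state $\tau$, and let $\cP_\nu$ be the Poisson transform. Then
\[
\|f\|_{L^2(\nu)}=\lim_n\|\cP_\nu f\|_{L^2(\mu^{*n})}
\le\|\Phi f\|_{L^2(\tau)}\le\|f\|_{L^2(\nu)} .
\]
The three steps are the definition of a boundary, the Cauchy--Schwarz inequality
and the Kadison--Schwarz inequality. The equivariant ucp maps thus form a convex
set of isometries into a Hilbert space, and such a set has at most one element.
The same computation, applied to $\Phi f$ and a function on a boundary factor,
proves the intermediate factor theorem. For these two theorems we use no
disintegration of measures, conditional expectation or entropy. In particular,
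the relative measure preservation built into the standard cover turns out to be
an unnecessary hypothesis.

The individual ingredients are old. Pulling back a stationary state and invoking
uniqueness appears, for hyperbolic groups, in work of Kalantar and Kennedy
\cite{KK17}. Proving uniqueness by averaging two maps is a standard device in
boundary theory, and the Schwarz inequality is also what drives Hamana's lemma.
Our contribution is to combine them at the level of $L^2$-norms, where they
suffice by themselves.

\medskip

We now set up notation. Throughout, $G$ is a lcsc group, $\G$ is a countable
discrete group, and $\mu$ is an admissible probability measure on the group in
question. Compact $G$-spaces are metrizable, with continuous actions. A
\emph{$(G,\mu)$-space} is a standard probability space with a measurable
$G$-action whose measure $\eta$ is quasi-invariant and satisfies $\mu*\eta=\eta$.
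The group acts on functions by $(gf)(y)=f(g^{-1}y)$. A \emph{factor map} is a
measurable equivariant map carrying one measure to the other, and we use it to
regard the $L^\infty$-algebra of the factor as a subalgebra. A space is a
\emph{joining} of two of its factors if their $L^\infty$-algebras generate its
own.

A \emph{stationary algebra} $(M,\tau)$ is a von Neumann algebra with a
point-weak* continuous $G$-action and a faithful normal state $\tau$ satisfying
$\tau(a)=\int_G\tau(g^{-1}a)\,d\mu(g)$ for $a\in M$. The state need not be a
trace. We write
\[
\|a\|_\tau=\tau(a^*a)^{1/2},\qquad (\cP_\tau a)(g)=\tau(g^{-1}a).
\]
The norm $\|\cdot\|_\tau$ comes from an inner product, and the \emph{Poisson
transform} $\cP_\tau a$ is a bounded continuous function on $G$. Iterating
stationarity gives
\begin{equation}\label{eq:stat}
\tau(a)=\int_G\cP_\tau a\;d\mu^{*n}\qquad(a\in M,\ n\ge1).
\end{equation}
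Every $(G,\mu)$-space gives a stationary algebra $(L^\infty(Y,\eta),\eta)$, with
$(\cP_\eta f)(g)=\int_Y f\,d(g\eta)$. We abbreviate the norm of
$L^2(G,\mu^{*n})$ to $\|\cdot\|_n$.

\subsection*{Boundary actions}
Let $w_n=g_1\cdots g_n$, where the $g_i$ are independent with law $\mu$. A
compact $(G,\mu)$-space $(X,\nu)$ is a \emph{$\mu$-boundary} if, almost surely,
$w_n\nu$ converges weak* to a Dirac measure. It is a \emph{$\mu$-USB} if moreover
$\nu$ is the only $\mu$-stationary probability measure on $X$ \cite{HK23}. A
measurable $(G,\mu)$-space is called a $\mu$-boundary if it has a compact model
that is one. The \emph{Furstenberg-Poisson boundary} is the $\mu$-boundary of
which all others are factors.

The \emph{standard cover} of a $(G,\mu)$-space $(Y,\eta)$ is a $(G,\mu)$-space
$(\tilde Y,\tilde\eta)$ that is a joining of $(Y,\eta)$ with a $\mu$-boundary
$(X,\theta)$, and is relatively measure-preserving over $(X,\theta)$
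\cite[Theorem~4.3]{FG10}. We will not use the last property.

Finally, suppose $G\act(Z,\om)$ is Zimmer amenable and $B$ is a compact
$G$-space. The fixed point property defining amenability provides a measurable
equivariant map $\beta\colon Z\to\pr(B)$ \cite[Proposition~4.3.9]{Zim84}. Setting
$(\Phi f)(z)=\int f\,d\beta(z)$, we obtain
\begin{equation}\label{eq:amen}
\text{a $G$-equivariant ucp map }\ \Phi\colon C(B)\to L^\infty(Z,\om).
\end{equation}
For a \emph{weakly Zimmer amenable} space in the sense of \cite{HK24}, the
existence of such a map is part of the definition. Amenability of $(Z,\om)$ will
be used only through \eqref{eq:amen}.

\section{Tight inclusions}\label{sec:tight}

The Poisson transform contracts $L^2$-norms, and on a boundary it preserves them
in the limit.

\begin{lem}\label{lem:norm}
Let $(M,\tau)$ be a stationary algebra and $(X,\nu)$ a compact $\mu$-boundary.
\begin{itemize}
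\item[(i)] $\|\cP_\tau a\|_n\le\|a\|_\tau$ for all $a\in M$ and $n\ge1$.
\item[(ii)] $\|\cP_\nu f\|_n\to\|f\|_\nu$ for all $f\in L^\infty(X,\nu)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The Cauchy--Schwarz inequality for states gives
$|\cP_\tau a|^2\le\cP_\tau(a^*a)$. Integrate and use \eqref{eq:stat}.

(ii) Let $f$ be continuous. Since $w_n$ has law $\mu^{*n}$, \eqref{eq:stat} gives
\[
\|f\|_\nu^2-\|\cP_\nu f\|_n^2
=\bE\left[\int|f|^2\,d(w_n\nu)-\Big|\int f\,d(w_n\nu)\Big|^2\right].
\]
The variance in brackets is bounded, and it tends to $0$ almost surely because
$w_n\nu$ tends to a Dirac measure. So its expectation tends to $0$. The general
case follows from (i), as $C(X)$ is dense in $L^2(X,\nu)$.
\end{proof}

\begin{lem}\label{lem:isom}
Let $(X,\nu)$ be a $\mu$-USB, $(M,\tau)$ a stationary algebra, and
$\Phi\colon C(X)\to M$ an equivariant ucp map. Then for all $f\in C(X)$,
\[
\cP_\tau(\Phi f)=\cP_\nu f\qquad\text{and}\qquad\|\Phi f\|_\tau=\|f\|_\nu .
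\]
\end{lem}

\begin{proof}
By equivariance $\tau\circ\Phi$ is a stationary state on $C(X)$, so it equals
$\nu$. Evaluating at $g^{-1}f$ gives the first identity. Now
Lemma~\ref{lem:norm} and the Kadison--Schwarz inequality
$(\Phi f)^*(\Phi f)\le\Phi(|f|^2)$ give
\[
\|f\|_\nu^2=\lim_n\|\cP_\tau(\Phi f)\|_n^2\le\|\Phi f\|_\tau^2
\le\tau\big(\Phi(|f|^2)\big)=\|f\|_\nu^2 .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:tight}
Let $(X,\nu)$ be a $\mu$-USB. For every stationary algebra $(M,\tau)$ there is at
most one equivariant ucp map $C(X)\to M$. In particular, the canonical map is the
only equivariant ucp map $C(X)\to L^\infty(X,\nu)$.
\end{thm}

\begin{proof}
If $\Phi$ and $\Psi$ are such maps, so is $\frac12(\Phi+\Psi)$. By
Lemma~\ref{lem:isom} and the parallelogram law, for $f\in C(X)$,
\[
\|\Phi f-\Psi f\|_\tau^2
=2\|\Phi f\|_\tau^2+2\|\Psi f\|_\tau^2-\|\Phi f+\Psi f\|_\tau^2
=(2+2-4)\|f\|_\nu^2=0 .
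\]
Since $\tau$ is faithful, $\Phi=\Psi$.
\end{proof}

The statement in \cite{HK24} also assumes that $X$ is minimal. This ensures that
the canonical map is injective, and plays no other role.

\begin{remark}
When $M=L^\infty(X,\nu)$, one can also finish by noting that $\Phi f-f$ has zero
Poisson transform, and that $\cP_\nu$ is injective on a boundary (cf.\
\cite{KK17}). This does not work for the algebras of the next section, on which
$\cP_\tau$ is in general not injective. The parallelogram law covers all
stationary algebras at once.
\end{remark}

\begin{remark}
The Dirac measure property, which is the input in \cite{HK24}, comes out as a
by-product. Lemma~\ref{lem:isom} says that $\tau$ vanishes on the positive element
$\Phi(|f|^2)-(\Phi f)^*(\Phi f)$. This element is therefore zero for every $f$,
so $\Phi$ is a $*$-homomorphism. We will not need this.
\end{remark}

\section{Applications: intermediate objects}\label{sec:appl}

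A factor of a $\mu$-USB is only assumed to be a measurable factor, so its
functions need not be continuous upstairs. The parallelogram law handles this by
approximation.

\begin{prop}\label{prop:contain}
Let $(B,\nu)$ be a $\mu$-USB and $\pi\colon(B,\nu)\to(X,\theta)$ a factor map.
Suppose that $L^\infty(X,\theta)$ is equivariantly embedded in a stationary
algebra $(M,\tau)$, with $\tau$ restricting to $\theta$. If a von Neumann
subalgebra $N\subset M$ contains the range of an equivariant ucp map
$\Phi\colon C(B)\to M$, then $L^\infty(X,\theta)\subset N$.
\end{prop}

\begin{proof}
Fix $h\in L^\infty(X,\theta)$ and put $u=h\circ\pi\in L^\infty(B,\nu)$. Then
$\cP_\tau h=\cP_\nu u$ and $\|h\|_\tau=\|u\|_\nu$. For $f\in C(B)$,
Lemma~\ref{lem:isom} gives $\cP_\tau(\Phi f+h)=\cP_\nu(f+u)$, so by
Lemma~\ref{lem:norm}
\[
\|\Phi f+h\|_\tau\ge\lim_n\|\cP_\nu(f+u)\|_n=\|f+u\|_\nu .
\]
Since also $\|\Phi f\|_\tau=\|f\|_\nu$, the parallelogram law yields
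\[
\|\Phi f-h\|_\tau^2\le2\|f\|_\nu^2+2\|u\|_\nu^2-\|f+u\|_\nu^2=\|f-u\|_\nu^2 .
\]
By Lusin's theorem there is a uniformly bounded sequence $f_k\in C(B)$ with
$\|f_k-u\|_\nu\to0$. Then $\Phi f_k$ is a bounded sequence in $N$ converging to
$h$ in $\|\cdot\|_\tau$. This norm induces the strong topology on bounded sets,
because $\tau$ is faithful and normal. Hence $h\in N$.
\end{proof}

\begin{thm}\label{thm:int}
Let the $(G,\mu)$-space $(\tilde Y,\tilde\eta)$ be a joining of $(Y,\eta)$ and
$(X,\theta)$, where $(X,\theta)$ is a factor of a $\mu$-USB. Suppose that the
factor map onto $(Y,\eta)$ is a composition of factor maps
\[
(\tilde Y,\tilde\eta)\xrightarrow{\ p\ }(Z,\om)\longrightarrow(Y,\eta),
\]
with $(Z,\om)$ Zimmer amenable or weakly Zimmer amenable. Then $p$ is an
isomorphism.

This applies to the standard cover of $(Y,\eta)$ whenever its boundary
$(X,\theta)$, or the Furstenberg-Poisson boundary of $(G,\mu)$, has a USB model.
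\end{thm}

\begin{proof}
Let $(B,\nu)$ be a $\mu$-USB with factor $(X,\theta)$. Put
$M=L^\infty(\tilde Y,\tilde\eta)$ and $N=L^\infty(Z,\om)$. By \eqref{eq:amen}
there is an equivariant ucp map $C(B)\to N$, so $N$ contains $L^\infty(X,\theta)$
by Proposition~\ref{prop:contain}. It also contains $L^\infty(Y,\eta)$, and these
two algebras generate $M$. Thus $N=M$, which means that $p$ is an isomorphism.

For the last assertion, $(X,\theta)$ is a factor both of itself and of the
Furstenberg-Poisson boundary.
\end{proof}

We turn to crossed products by a countable discrete group $\G$. If $\G$ acts on a
von Neumann algebra $\sA\subset\cB(\cK)$, we represent $\G\ltimes\sA$ on
$\ell^2(\G)\otimes\cK$ in the usual way. It is generated by the unitaries
$\lambda_g\otimes1$ and the operators
$\delta_s\otimes\xi\mapsto\delta_s\otimes(s^{-1}a)\xi$, $a\in\sA$. The group acts
on $\cB(\ell^2(\G)\otimes\cK)$ by conjugation with $\lambda_g\otimes 1$, and the
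canonical expectation $E\colon\G\ltimes\sA\to\sA$ is faithful, normal and
equivariant. See \cite{BO08} for background.

\begin{cor}\label{cor:nc}
Let the $(\G,\mu)$-space $(\tilde Y,\tilde\eta)$ be a joining of $(Y,\eta)$ and a
factor $(X,\theta)$ of a $\mu$-USB. If $N$ is an injective von Neumann algebra
with
\[
\G\ltimes L^\infty(Y,\eta)\subset N\subset\G\ltimes L^\infty(\tilde Y,\tilde\eta),
\]
then $N=\G\ltimes L^\infty(\tilde Y,\tilde\eta)$.
\end{cor}

\begin{proof}
The algebra $M=\G\ltimes L^\infty(\tilde Y,\tilde\eta)$, with the state
$\tau=\tilde\eta\circ E$, is a stationary algebra. It acts on
$\cH=\ell^2(\G)\otimes L^2(\tilde Y,\tilde\eta)$. Injectivity gives a ucp
projection $Q\colon\cB(\cH)\to N$. It is an $N$-bimodule map, hence equivariant,
since $N$ contains every $\lambda_g\otimes1$.

Let $(B,\nu)$ be the given $\mu$-USB. Viewing $\cP_\nu f\in\ell^\infty(\G)$ as a
multiplication operator, we get an equivariant ucp map
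$f\mapsto Q(\cP_\nu f\otimes1)$ from $C(B)$ to $N$ (a construction of this kind
is used in \cite{Hou24}). By Proposition~\ref{prop:contain}, $N$ contains
$L^\infty(X,\theta)$, which together with $\G\ltimes L^\infty(Y,\eta)$ generates
$M$.
\end{proof}

The passage to maximal injectivity is by commutants, as in \cite{HK24}. It uses
three classical facts.
\begin{itemize}
\item[(a)] The commutant of an injective von Neumann algebra is injective
\cite[Chapter~XV]{Tak03}.
\item[(b)] Let $\G$ act on $\sA\subset\cB(\cK)$ by conjugation with a unitary
representation $v$ on $\cK$, and let $\rho$ be the right regular representation.
Then $(\G\ltimes\sA)'$ is generated by $1\otimes\sA'$ and the unitaries
$\rho_g\otimes v_g$ \cite[Theorem~X.1.21]{Tak03}. Equivalently,
$V(\G\ltimes\sA)'V^*=\G\ltimes\sA'$ for the unitary
$V(\delta_s\otimes\xi)=\delta_{s^{-1}}\otimes v_s\xi$, which does not depend on
$\sA$.
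\item[(c)] The action on the Furstenberg-Poisson boundary is Zimmer amenable
\cite{Zim78}, and so is every extension of it \cite[Corollary~C]{AEG94}. The
crossed product of a Zimmer amenable action is injective \cite{AD79}.
\end{itemize}

\begin{cor}\label{cor:max}
Let $\mu\in\pr(\G)$ be generating, with Furstenberg-Poisson boundary $(B,\nu)$
admitting a USB model, and let $\G\act(Z,m)$ be probability measure preserving.
Then $\G\ltimes L^\infty(B\times Z,\nu\times m)$ is maximal injective in
$\G\ltimes\big(\cB(L^2(B,\nu))\ovt L^\infty(Z,m)\big)$.
\end{cor}

\begin{proof}
Put $M=\G\ltimes L^\infty(B\times Z,\nu\times m)$, which is injective by (c). Let
$N$ be an injective von Neumann algebra between $M$ and the larger crossed
product. On $\cK=L^2(B\times Z,\nu\times m)$, the algebra $L^\infty(B\times Z)$
is its own commutant, while the commutant of $\cB(L^2(B))\ovt L^\infty(Z)$ is
$L^\infty(Z)$. So (b), applied to the Koopman representation, gives
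\[
\G\ltimes L^\infty(Z,m)\subset VN'V^*\subset VM'V^*=M .
\]
The algebra $VN'V^*$ is injective by (a). Since $m$ is invariant,
$(B\times Z,\nu\times m)$ is a $(\G,\mu)$-space, and it is a joining of $(Z,m)$
and $(B,\nu)$. Corollary~\ref{cor:nc} gives $VN'V^*=M=VM'V^*$, and therefore
$N=M$.
\end{proof}

\end{document}
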